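\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{pr}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{tm}[equation]{Theorem}

\newcommand{\proj}{{\mathbf P}}
\newcommand{\rarr}{\rightarrow}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\M}{\overline{M}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\main}{\xi^{\rm main}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Enumerative Geometry of Curves Through General Points}
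\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

On a homogeneous variety, the genus 0 Gromov-Witten invariants count
rational curves. On most other varieties they do not. The space of stable
maps has extra components, and their contributions must be removed before
an invariant says anything about actual curves. Graber's count of
hyperelliptic plane curves \cite{gr} is a model of how to do this. He
replaces a hyperelliptic curve by a rational curve in the Hilbert scheme of
two points, shows that the unwanted stable maps are combs with teeth in one
divisor, and evaluates their contribution. The outcome, like the formula of
Abramovich and Bertram \cite{ab}, is an invertible relation between virtual
and actual counts. Both arguments depend on a complete list of the curves
which can occur as teeth.

We prove that, for curves through a general point, a relation of this kind
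holds on every smooth projective variety $X$. Nothing is assumed about the
canonical class or about the teeth. Let $E_\beta$ be the degree of the
family of irreducible rational curves of class $\beta$ through a very
general point $x$, measured by the cotangent class $\psi$ at $x$. When the
family is finite, this is the number of its members. Our main result is that
$$
\sum_\beta E_\beta\, Q^\beta z^{K_X\cdot\beta}
=1+\frac{\tau(x)}{z}+\sum_{\beta,m}\frac{Q^\beta}{m!}
\Bigl\langle \frac{\pt}{z(z-\psi)},\tau,\ldots,\tau
\Bigr\rangle_{0,m+1,\beta}
$$
for a single series $\tau=\sum_{\gamma\neq0}Q^\gamma\tau_\gamma$. Here
$\tau_\gamma$ is a polynomial in $z$ whose coefficients are algebraic
cycles on the locus $X_\gamma$ swept out by genus 0 stable maps of class
$\gamma$, and its total degree is $1+K_X\cdot\gamma$. The expected
codimension of $X_\gamma$ is $2+K_X\cdot\gamma$. So a class produces a
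correction only if its curves sweep out more than they should.

Through Graber's correspondence between pencils and rational curves, the
formula applies in every genus. On any smooth projective variety $W$ of
dimension at least two, we express the actual number of smooth genus $g$
curves through $g+1$ general points in terms of corrected genus 0
invariants of resolutions of the symmetric powers of $W$. We do the same
for curves with a $g^1_k$ one of whose divisors is a given general
$k$-tuple of points. Further incidence conditions can be imposed by blowing
up $W$.

The closest earlier results concern cases in which no correction is needed.
Mandel \cite{md} interprets the one point descendants of a Fano variety
with a smooth anticanonical divisor as naive counts. Their positivity for
Fano varieties of pseudoindex at least two appears in \cite{oa}. Wu
\cite[Lemma 2.4]{wu} proves that they equal $E_\beta$ if no rational curve
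is $K_X$-positive and the $K_X$-trivial ones sweep out no divisor. He also
gives examples in which the extra components cancel $E_\beta$ exactly.
Quasimap wall-crossing \cite{ck}, \cite{zh} has the same shape as our
formula, but it compares two virtual counts, and it requires $X$ to be a
quotient of a local complete intersection. Costello \cite{co} reduces
virtual counts in genus $g$ to genus 0 on the $(g+1)$st symmetric power,
and our result in higher genus is a counterpart for actual counts.

Section \ref{counts} defines the two sides of the formula. In Section
\ref{local} we replace curves by their germs along a finite subset of the
domain. The spaces of germs have finite dimensional models, by the method
of Drinfeld \cite{d1}, \cite{d2}. They factorize when the subset is broken
into pieces, as in \cite{fm} and \cite{kv}. (Budur \cite{bu} uses the same
two tools to define a cohomology ring of formal loops.) We show that a
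curve through a general point can be smoothed whenever its germ can.

Section \ref{virtual} contains the main argument. We represent all the
virtual classes at once by cycles which respect the factorization. Their
difference from the main components is then generated by cycles
concentrated at one point of the domain, and we cancel these one degree at
a time. The pattern of this induction is that of renormalization by local
counterterms \cite{epg}. It constructs $\tau$, but it gives no closed
formula for $\tau$ in general, and we do not claim that $\tau$ is unique.

Section \ref{results} gives the applications. These are a criterion for the
invariants to be enumerative, an Abramovich-Bertram formula for every
variety with nef anticanonical class, a linear recursion for the $E_\beta$
on every variety, and the counts in higher genus.

\section{Actual and Virtual Counts}
\label{counts}

\subsection{The Two Series}

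We work over $\C$, and cycles and Chow groups have rational coefficients.
We use intersection theory on Deligne-Mumford stacks \cite{kr} and its
equivariant version \cite{eg} for the torus $T=\C^*$. The class of the
standard character $\C_z$ is $z$.

Let $X$ be a smooth connected projective variety of dimension $n\geq1$.
Curve classes are numerical classes. Let $\Lambda$ be the monoid generated
by the classes of rational curves, and put $\kappa(\beta)=-K_X\cdot\beta$.

Every rational curve through a very general point $x$ is free
\cite[II.3.11]{ko}. So for $\beta\neq0$, the maps with irreducible domain
form a smooth open substack of $\ev^{-1}(x)\subset\M_{0,1}(X,\beta)$, of
dimension $\kappa(\beta)-2$. Let $M_\beta(x)$ be its closure, and set
$$
E_\beta=\int_{M_\beta(x)}\psi^{\kappa(\beta)-2},\qquad
I_\beta=\langle \pt\,\psi^{\kappa(\beta)-2}\rangle_{0,1,\beta}.
$$
The first integral uses the ordinary fundamental class and the second the
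virtual class. Both numbers are $1$ for $\beta=0$, and $0$ for any other
class with $\kappa(\beta)<2$. Put
$\bE=\sum E_\beta Q^\beta z^{-\kappa(\beta)}$.

For nonzero $\gamma\in\Lambda$, let $X_\gamma$ be the image of
$\ev:\M_{0,1}(X,\gamma)\rarr X$, and let
$$
\Theta_\gamma=\bigoplus_{l\geq0}z^lA_{n-1+\kappa(\gamma)+l}(X_\gamma).
$$
An element of $\Theta_\gamma$ gives a class of complex degree
$1-\kappa(\gamma)$ in $H^*(X)[z]$. A {\em correction} is a series
$\tau=\sum_{\gamma\neq0}Q^\gamma\tau_\gamma$ with
$\tau_\gamma\in\Theta_\gamma$. We set
\begin{equation}
\label{iseries}
\bI(\tau)=1+\frac{\tau(x)}{z}+\sum_{\beta,m}\frac{Q^\beta}{m!}
\Bigl\langle \frac{\pt}{z(z-\psi)},\tau,\ldots,\tau
\Bigr\rangle_{0,m+1,\beta},
\end{equation}
where $\tau(x)$ is the restriction of $\tau$ to $x$, and the sum is over
the pairs with $\beta\neq0$ or $m\geq2$. Thus
$\bI(0)=\sum I_\beta Q^\beta z^{-\kappa(\beta)}$.

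\subsection{Graph Spaces}

Embed $X$ in $\proj^N$, with $x=(1,x_1,\ldots,x_N)$. A map
$\proj^1\rarr X$ is {\em based} if it takes $\infty$ to $x$. A based map of
degree $d$ is a tuple $s(t)$ of polynomials with leading term $t^dx$. Let
$\A_d$ be the affine space of all tuples with this leading term. The torus
acts by $s(t)\mapsto\zeta^ds(t/\zeta)$ and contracts $\A_d$ to the vertex
$t^dx$. Localization at the vertex defines an integral
$\int:A^T_*(\A_d)\rarr\Q[z^{\pm1}]$.

The {\em graph space} of $X$ parametrizes $m$-pointed genus 0 stable maps
to $\proj^1\times X$ of class $(1,\beta)$ whose domain has, over $\infty$,
just one point, which is unmarked and maps to $x$. The component dominating
$\proj^1$ is the {\em handle}, and the trees attached to it are the
{\em teeth}. If the marks are given positive integer weights, there is a
proper morphism from the graph space to some $\A_d$ \cite{gi}. It
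multiplies the tuple of the handle by $(t-t_0)^k$ for each $t_0$, where $k$
is the degree of the tooth plus the weight of the marks over $t_0$.

The fixed locus of the graph space is
$\ev^{-1}(x)\subset\M_{0,m+1}(X,\beta)$, and its virtual normal bundle has
Euler class $z(z-\psi)$. In the two unstable cases the graph space is a
point or $\A^1$. By virtual localization \cite{gp}, therefore,
\begin{equation}
\label{graph}
\bI(\tau)=\sum_{\beta,m}\frac{Q^\beta}{m!}
\int_{[\text{graph space}]^{\rm vir}}\ev_1^*\tau\cdots\ev_m^*\tau .
\end{equation}
The actual counts have a similar description.

\begin{lm}
\label{degree}
For very general $x$, the closure in $\A_d$ of the space of based maps of
class $\beta$ has integral $E_\beta z^{-\kappa(\beta)}$. For $\beta\neq0$,
the number $E_\beta$ is positive if $\beta$ is the class of a free rational
curve, and zero otherwise. If $\kappa(\beta)=2$, it is the number of
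pointed rational curves of class $\beta$ through $x$.
\end{lm}

\begin{proof}
Assume $\beta\neq0$. Translation in $t$ gives $\A_d=\A^1\times\A_d'$, where
$\A'_d$ is the locus on which the roots of $s_0$ sum to zero. The closure
in question splits accordingly as $\A^1\times V$.

Take a point of $M_\beta(x)$ and a nonzero tangent vector at the mark. The
vector determines, up to translation, a coordinate $t$ on the marked
component with a pole at the mark. So it determines a point of $\A'_d$.
This point is not the vertex, since a contracted marked component has at
least two nodes. We get a morphism from $M_\beta(x)$ to the weighted
projective stack of $\A_d'$. It is birational onto the projectivization of
$V$, and it pulls $\oh(1)$ back to the cotangent line. Hence $E_\beta$ is
the degree of this projectivization, and
$\int[V]=E_\beta z^{1-\kappa(\beta)}$. This proves the first two
statements. If $\kappa(\beta)=2$ there are no multiple covers through $x$,
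so $M_\beta(x)$ is a finite reduced scheme.
\end{proof}

\section{Spaces of Germs}
\label{local}

\subsection{Coordinates}

Choose at least two very ample effective divisors which span the rational
N\'eron-Severi group, and let $H$ be their sum. Embed $X$ by a basis
$s_0,\ldots,s_N$ of $H^0(\oh(H))$ in which $s_0$ is the equation of $H$.
Put $c=N-n>0$. Let $g_1,\ldots,g_\ell$ be forms of one degree $a\geq2$
which cut out $X$ as a scheme. After reordering, the form
$$
\delta=\det(\partial g_i/\partial s_{n+j})_{1\leq i,j\leq c},
$$
of degree $b=c(a-1)$, does not vanish identically on $X$.

Let $U\subset X$ be the set where $s_0\delta\neq0$. Let $\Pi$ be the dual
of the group of divisors supported on $X\setminus U$. By the choice of $H$,
intersection numbers embed $\Lambda$ in $\Pi$. If $N_X$ is the normal
bundle, the determinant of $(dg_1,\ldots,dg_c):N_X\rarr\oh(a)^c$ vanishes
on a divisor $B$ supported where $\delta=0$, and
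\begin{equation}
\label{B}
B\sim(ca-N-1)H-K_X .
\end{equation}

Let $Y=\Spec\C[s]/(g)$. Let $Y^+$ be the scheme of $(s,w,\lambda)$ such
that $g_j(s)=\lambda w_j$ for all $j$, and $\sum r_j(s)w_j=0$ for every
homogeneous syzygy $\sum r_jg_j=0$. Remove the locus $s=0$ and divide by
scaling, with $w$ of weight $a$. The result is the deformation of $\proj^N$
to $N_X$, which is smooth over the $\lambda$-line. The projections
\begin{equation}
\label{etale}
\begin{split}
(s_0,\ldots,s_n)&:Y\rarr\A^{n+1},\\
(s_0,\ldots,s_n,w_1,\ldots,w_c,\lambda)&:Y^+\rarr\A^{N+2}
\end{split}
\end{equation}
are \'etale where $\delta\neq0$.

\subsection{Germs of Maps to the Cone}

For $\nu=(d,e)$ put $|\nu|=d+e$. Let $S_\nu$ be the space of pairs
$(P_0,P_1)$ of monic polynomials of degrees $d$ and $e$. Given such a pair
over a $\C$-algebra $R$, write $P=P_0P_1$ and
$R_P=\varprojlim R[t]/P^K$. Let $\BB^r_\nu$ be the scheme of triples
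$(P_0,P_1,v)$ with $v\in R_P^r$. It is the limit of the vector bundles
$\BB_\nu^{r,K}$ over $S_\nu$ obtained by reducing $v$ modulo $P^K$.

A {\em cylinder} over $\BB^r_\nu$ is a Deligne-Mumford stack of finite
presentation over it. For large $K$ it is the base change of a stack of
finite type over $\BB^{r,K}_\nu$, its {\em level} $K$. Morphisms, finitely
presented closed substacks and vector bundles also descend to high levels.
A {\em cycle} on a cylinder is a cycle on some level, identified with its
flat pullbacks to higher levels. Its {\em dimension} is its usual dimension
minus $\dim\BB^{r,K}_\nu$. We always operate on cycles at a high level, by
operations which commute with raising the level.

An $R$-point of $Z_\nu$ is a pair $(P_0,P_1)$ together with $s\in Y(R_P)$
such that
\begin{equation}
\label{normalize}
s_0=P_0,\qquad \delta(s)\in P_1R_P^\times .
\end{equation}
We define $Z^+_\nu$ in the same way, using $(s,w,\lambda)\in Y^+(R_P)$ with
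$\lambda\in R$. The next lemma is a form of Drinfeld's argument \cite{d1}.

\begin{lm}
\label{newton}
The projections {\rm(\ref{etale})} make $Z_\nu$ a cylinder over
$\BB^n_\nu$, and $Z^+_\nu$ a cylinder over $\BB^N_\nu$.
\end{lm}

\begin{proof}
Write $Y$ or $Y^+$ as the zero scheme of $J\subset\C[v,y]$, where $v$
denotes the coordinates in (\ref{etale}) and $y=(y_1,\ldots,y_q)$ the
others. The map $\partial/\partial y:J/J^2\rarr\oh^q$ is an isomorphism
where $\delta\neq0$. So there are $h\geq1$ and $F_1,\ldots,F_q\in J$ with
$$
\partial F/\partial y\equiv\delta^h\cdot{\rm Id}\pmod J,\qquad
\delta^hJ\subset(F)+J^2 .
$$
Fix $K>h$ and write $y=y_0+P^Ky'$, where $y_0$ is a tuple of polynomials of
degree less than $K|\nu|$. Consider the conditions
$$
J(v,y_0)\subset(P^K),\qquad \delta(v,y_0)\in P_1R_P^\times,\qquad
F(v,y_0)\equiv0\bmod P^KP_1^h .
$$
They involve only $y_0$ and $v\bmod P^{K+h}$. The first two are clearly
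necessary. When they hold, Taylor's formula gives
$$
F(v,y)=F(v,y_0)+P^KP_1^h\bigl(Ay'+P\,\Phi(y')\bigr)
$$
with $A$ invertible and $\Phi$ a polynomial map. Since $R_P$ is complete,
$F(v,y)=0$ has a solution $y'$ exactly when the third condition holds, and
the solution is unique. For this solution the ideal
$\mathfrak a=J(v,y)\subset(P^K)$ satisfies
$P^h\mathfrak a\subset\mathfrak a^2$. Hence
$\mathfrak a\subset P\mathfrak a$, and $\mathfrak a=0$.
\end{proof}

Conditions (\ref{normalize}) do not constrain infinitesimal deformations.
Indeed, under a nilpotent extension of $R$, the ring $R_P$ does not depend
on the lift of $P$. By Weierstrass preparation, any lift of a unit multiple
of $P_i$ is a unit multiple of a unique monic lift of $P_i$. We may then
rescale $s$ to restore $s_0=P_0$. So spaces of germs with values in a
smooth variety are formally smooth, and therefore smooth at high levels.

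The {\em defect} of a closed point of $Z_\nu$ is the length of
$\C_P/(s_0,\ldots,s_N)$. It is upper semicontinuous and at most $d$. Write
$Z^{\leq k}$ for the open set where the defect is at most $k$, and
$Z^\circ=Z^{\leq0}$. The space $Z^\circ$ parametrizes germs of maps to $X$,
and it is smooth.

\subsection{Germs of Stable Maps}

Fix a set $\II$ of {\em colors}, and for each color a nonzero class
$\gamma_i\in\Lambda$. A mark of color $i$ has weight $k_i=H\cdot\gamma_i$.

A {\em comb} over $R$ is a family $\pi:C\rarr\proj^1_R$ of prestable genus
0 curves of degree one over $\proj^1$, with unordered colored marks, and
with no tooth or mark over $\infty$. Each component of a tooth carries a
nonnegative integer weight, and weights add under smoothing. A component of
weight zero must have at least three special points. We write $m=(m_i)$ for
the numbers of marks of each color.

The stack of combs is smooth. Each of its boundary divisors gives a divisor
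in the universal curve, formed by the subtrees which the node cuts off from
the handle. Take this divisor with multiplicity the total weight of the
components and marks in the subtree, sum, and add the marks with their
weights. The ideal of the resulting divisor pulls back to a line bundle $L$
on any comb, with a map $\epsilon:L\rarr\oh_C$. The degree of $L$ on a
component of a tooth is its weight. At a point $f$ of the graph space of
$\proj^N$, weighted by degrees, $f^*\oh(1)\cong L\otimes\pi^*\oh(d)$, and
applying $\epsilon$ to the coordinates of $f$ gives the morphism to $\A_d$.

For $j\geq0$ put $M_j=H^0(\pi^{-1}\A^1_R,L^j)$ and
$\hat M_j=M_j\otimes_{R[t]}R_P$. Since $R^1\pi_*L^j=0$, the module $M_j$ is
flat over $R$ and commutes with base change. An $R$-point of $G^+_\nu$
consists of a comb, a pair $(P_0,P_1)$, and a solution
$(\sigma,\omega,\lambda)$ of the equations of $Y^+$ with
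$$
\sigma_0\in M_1,\qquad \sigma_1,\ldots,\sigma_N\in\hat M_1,\qquad
\omega_j\in\hat M_a,\qquad\lambda\in R .
$$
We require that $\sigma$ generate $L$ over $P=0$, that
$\epsilon\sigma_0=P_0$, and that
$(s,w,\lambda)=(\epsilon\sigma,\epsilon^a\omega,\lambda)$ be a point of
$Z^+_\nu$. Let $G^1$ and $G^0$ be the fibers at $\lambda=1$ and
$\lambda=0$. Let $G\subset G^1$ be defined by $g(\sigma)=0$. So $G^1$,
$G^0$ and $G$ parametrize germs of stable maps to $\proj^N$, to $N_X$ and
to $X$.

\begin{lm}
\label{germs}
For fixed $\nu$ and $m$, the stacks $G^+$ and $G$ are cylinders over
$\BB^N_\nu$ and $\BB^n_\nu$. The morphism $G\rarr Z$ is proper, and $G^1$
is smooth of dimension $-2e+\sum m_i(1-(N+1)k_i)$.
\end{lm}

\begin{proof}
The combs with a section $\sigma_0$ such that $\epsilon\sigma_0$ is monic
of degree $d$ form a stack of finite type. The maps
$\sigma_0^j:R[t]\rarr M_j$ and $\epsilon^j:M_j\rarr R[t]$ have composite
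$P_0^j$ in either order. Hence $M_j'=M_j/\sigma_0^jR[t]$ is finite and
locally free over $R$. A splitting gives
$$
M_j=\sigma_0^jR[t]\oplus M'_j,\qquad \hat M_j=\sigma_0^jR_P\oplus M'_j .
$$
So an element of $\hat M_j$ with a given image in $R_P$ is described by
finitely many parameters and equations. If its image is zero, its vanishing
is a finite number of conditions. If its image is a polynomial, it lies in
$M_j$. The first two remarks show that $G^+\rarr Z^+$ and $G\rarr Z$ are
finitely presented.

Let $Z^1$ be the fiber of $Z^+$ at $\lambda=1$. It parametrizes all tuples
$s$ satisfying (\ref{normalize}), and it is smooth. Its tangent space
$\C^d\oplus\C_P^N$ maps to the tangent space $\C^{d+e}\oplus\C_P^N$ of
$\BB^N_\nu$ with index $-2e$, because the Jacobian determinant $\delta(s)$
has $e$ zeros. So $Z^1$ has dimension $-2e$.

Write $s_j=r_j+q_jP_0$ with $\deg r_j<d$. The morphism from $Z^1$ to the
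affine space of tuples $(P_0,r_1,\ldots,r_N)$ is smooth. Replacing
$\sigma_j$ by $\sigma_j-q_j\sigma_0\in M_1$ identifies $G^1$ with the
pullback, along this morphism, of the graph space of $\proj^N$ based at
$(1,0,\ldots,0)$. That space is smooth of dimension
$(N+1)(d-\sum m_ik_i)+\sum m_i$, and it is proper over the space of tuples.
This gives the remaining claims. The stack $G^+$ is Deligne-Mumford because
it is representable over $G^1$.
\end{proof}

A closed point of $G$ has a {\em class} $\beta\in\Pi$. For a divisor $D$
supported on $X\setminus U$, the number $D\cdot\beta$ is the sum of the
intersection multiplicities of $D$ with the germ of the handle, the degree
of $D$ on the teeth, and $\sum m_iD\cdot\gamma_i$. This is locally
constant. To see it, take $R$ noetherian, so that $\sigma$ defines a map
$f$ from $\hat C=C\otimes_{R[t]}R_P$ to $X$. The bundle $f^*\oh(D)$ is
trivialized where $P\neq0$. It therefore glues with the trivial bundle to a
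line bundle on $C$, whose degree is the sum of the first two terms.

\begin{lm}
\label{bundle}
At high levels, $G^0\rarr G$ is a vector bundle over the reduced stack
underlying $G$. Pulling back changes the dimension of a cycle by
$$
-B\cdot\beta-\sum m_i\bigl((N+1)k_i-\kappa(\gamma_i)\bigr).
$$
\end{lm}

\begin{proof}
The fiber is the module of solutions $\omega$ of the linear equations
$\sum r_j(\sigma)\omega_j=0$. At a closed point this is
$H^0(\hat C,f^*N_X)$. Where $\delta\neq0$, a solution of these equations on
$Y$ is freely determined by its first $c$ coordinates. Clearing
denominators gives, for large $K$, a linear map $\iota$ from $R_P^c$ to the
solutions, with $(w_1,\ldots,w_c)\circ\iota=P^K$. The quotient by $\iota$
is the truncation of $G^0$ to level $K$ in the variables $w$. It is
identified with the solutions for which $w_1,\ldots,w_c$ are polynomials of
degree less than $K|\nu|$. So it is a finitely presented linear scheme over
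$G$. Its fiber has dimension $cK|\nu|$ plus the index of
$$
(w_1,\ldots,w_c):H^0(\hat C,f^*N_X)\rarr\C_P^c .
$$

Use this map to glue $f^*N_X$ to the trivial bundle on the rest of $C$.
Since $N_X$ is globally generated, $H^1(\hat C,f^*N_X)=0$, and the index is
the degree of the glued bundle. The determinant of the map is
$\epsilon^{ca}$ times the equation of $B$, and $L$ has total degree
$-\sum m_ik_i$. So the degree is
$-B\cdot(\beta-\sum m_i\gamma_i)-ca\sum m_ik_i$. By (\ref{B}) this is the
stated number. It is locally constant, which proves the first claim as well.
\end{proof}

On the open set where there are no teeth, $G^+$ is smooth over the
$\lambda$-line. Put $r(\beta)=B\cdot\beta-2e$. The last two lemmas show
that the toothless part of $G$ is smooth of dimension
\begin{equation}
\label{dimension}
r(\beta)+\sum m_i(1-\kappa(\gamma_i)).
\end{equation}
In particular, the part $Z^\circ_\beta$ of $Z^\circ$ of class $\beta$ has
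dimension $r(\beta)$.

\subsection{Factorization and Global Curves}
\label{globalsection}

The torus acts on all these spaces through $t\mapsto\zeta t$. We multiply
$P_0$ and $s$ by $\zeta^d$, $P_1$ by $\zeta^e$, and $w$ by $\zeta^{ad}$.
From now on all cycles are $T$-invariant.

Multiplication of polynomials, restricted to the locus where $P'$ and $P''$
are coprime, is an \'etale map
$(S_{\nu'}\times S_{\nu''})_{\rm disj}\rarr S_{\nu'+\nu''}$. Over this
locus $R_P=R_{P'}\times R_{P''}$, and a comb splits into the teeth and
marks over $P'=0$ and those over $P''=0$. We rescale the two germs by the
units $P_0''$ and $P_0'$ to restore (\ref{normalize}). For $\MM=Z$, $G$ or
$G^0$, this identifies the base change of $\MM_{\nu'+\nu''}$ with
$(\MM_{\nu'}\times\MM_{\nu''})_{\rm disj}$. We get equivariant \'etale
maps
$$
\mu:(\MM_{\nu'}\times\MM_{\nu''})_{\rm disj}\rarr\MM_{\nu'+\nu''},
$$
which are commutative and associative. Classes, marks and defects add under
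$\mu$. The same holds for $G^+$, with products taken over the
$\lambda$-line.

Now fix $x\in U$ and take $\nu=(d,bd)$. Let $\BB^n_x\subset\BB^n_\nu$ be
the affine space on which each $s_j-x_jt^d$, $1\leq j\leq n$, is a
polynomial of degree less than $d$. Define $\BB^N_x$ by requiring also that
$w_1,\ldots,w_c$ be polynomials of degree less than $ad$. Let
$Z_x\subset\A_d$ be the scheme of tuples with $g(s)=0$. Let $Z^+_x$ be the
scheme of polynomial points of $Y^+$ with $s\in\A_d$, $\deg w_j<ad$ and
$\lambda$ constant. These map to $Z_\nu$ and $Z_\nu^+$ by
$P_1=\delta(s)/\delta(x)$.

\begin{lm}
The schemes $Z_x$ and $Z_x^+$ are open in the preimages of $\BB^n_x$ and
$\BB^N_x$.
\end{lm}

\begin{proof}
We treat $Z^+_x$, the other case being the same. The map is an equivariant
monomorphism, and $T$ contracts $Z_x^+$ to the points $(t^dx,0,\lambda)$.
So it suffices to show that the map is \'etale at these points. Take a
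deformation of one of them inside the preimage, over an Artin ring $R$.
Then $(s/t^d,w/t^{ad},\lambda)$ is a point of $Y^+(R((t)))$ with constant
reduction, and its image under (\ref{etale}) has entries in $R[t^{-1}]$.
Since (\ref{etale}) is \'etale there, the point itself has entries in
$R[t^{-1}]$, and its value at $\infty$ is $(x,0,\lambda)$. As $s$ and $w$
also have entries in $R[[t]]$, they are polynomials of the required kind.
\end{proof}

A section of $\hat M_j$ with polynomial image lies in $M_j$. So the
preimages of these open sets in $G$ and $G^1$ are the graph spaces of $X$
and $\proj^N$, with colored marks. The preimage in $G^0$ is the bundle
$H^0(C,f^*N_X(-\infty))$ over the graph space of $X$.

For a cycle $\xi$ on one of our cylinders, take the refined Gysin pullback
to $\BB^n_x$ or $\BB^N_x$ and restrict it to this open set. We call the
result the {\em global class} $\xi_x$. It depends only on the equivariant
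Chow class of $\xi$. It commutes with proper pushforward, flat pullback,
specialization and Gysin maps. It also commutes with pullback along
$G^0\rarr G$. Indeed, the extra equations of $\BB^N_x$ are linear on that
bundle, with cokernel $H^1(C,f^*N_X(-\infty))=0$.

\subsection{The Main Cycle}

Let $\Sigma_\beta$ be the closure of $Z^\circ_\beta$ in $Z$, and set
$\main=\sum_\beta Q^\beta[\Sigma_\beta]$. Thus $\Sigma_\beta$ consists of
the germs which can be smoothed to class $\beta$. A rational curve of low
degree cannot realize every deformation of its germ, so the next statement
requires an argument.

\begin{pr}
\label{smoothing}
For very general $x$, the class $[\Sigma_\beta]_x$ is the fundamental class
of the closure of the space of based maps of class $\beta$.
\end{pr}

\begin{proof}
Suppose we know that based maps of class $\beta$ are dense in
$\Sigma_\beta\cap Z_x$. They form a smooth scheme of dimension
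$\kappa(\beta)$, and $\kappa(\beta)=r(\beta)+\dim\BB^n_x$ by (\ref{B}).
Since $Z^\circ_\beta$ is smooth, the intersection is proper and generically
transverse, which proves the proposition.

To prove density, let $x$ vary in $U$. Let $V$ be an irreducible component
of the union of the sets $\Sigma_\beta\cap Z_x$ which dominates $U$. It is
enough to deform a general point of $V$ to a map $\proj^1\rarr X$ of class
$\beta$.

At a high level, choose a component of $\Sigma_\beta$ containing the image
of $V$. Blow up the graph of $V$ in the product of $V$ with this component,
normalize, and take arcs transverse to a divisor dominating $V$. After
replacing $V$ by a smooth affine variety \'etale over it, we obtain a point
of $\Sigma_\beta$ over $\oh(V)[[\eta]]$. It is the given family at
$\eta=0$, and it lies in $Z^\circ_\beta$ where $\eta\neq0$.

Complete at a general point $v_0\in V$, with local coordinates
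$v=(v_1,\ldots,v_q)$. Let $t_j$ be the distinct roots of $P$ at $v_0$. We
get germs
$$
s^j(v,\eta,t)\in Y\bigl(\C[[v,\eta,t-t_j]]\bigr)
$$
whose coordinates generate an ideal containing a power of $\eta$. This
property survives any substitution
\begin{equation}
\label{subst}
v=v^j(\eta,t)\in\eta\,\C[[\eta,t-t_j]]^q .
\end{equation}
We will choose the substitutions so that the germs glue.

Let $\Spec A=\proj^1\setminus\{t_j\}$, and let $f:\Spec A\rarr U$ be the
map at $v_0$. We seek the $v^j$ and a deformation of $f$ over $A[[\eta]]$
whose expansion at each $t_j$ is the substituted $s^j/s^j_0$. Given a
solution modulo $\eta^h$, lift the deformation of $f$ one order further.
The discrepancy lies in $\bigoplus_jf^*T_U\otimes\C((t-t_j))$. We can
change it by any section of $f^*T_U$ over $\Spec A$. By changing $v^j$, we
can also change its $j$th entry by any $\C[[t-t_j]]$-linear combination of
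the sections $\partial f/\partial v_l$. These are sections of $f^*T_U$ over
$\Spec A$, and they span its fiber at $\infty$ because $V\rarr U$ is smooth
at $v_0$. Extend $f^*T_U$ to the bundle on $\proj^1$ which they generate
near the $t_j$. The obstruction lies in $H^1$ of this bundle. The bundle is
generically generated by global sections, so $H^1$ vanishes.

Let $P_0'$ be the product of the Weierstrass polynomials of the substituted
$s^j_0$. Multiplying the affine coordinates of the deformed $f$ by $P_0'$
gives a tuple of polynomials of degree at most $d$ over $\C[[\eta]]$. It
deforms $v_0$, and over $\C((\eta))$ it has no common zero. To find its
class, replace $v^j$ by $yv^j$ in (\ref{subst}). This gives a family in
$Z^\circ$ over the connected scheme $\Spec\C[y][[\eta]][\eta^{-1}]$. Its
class is $\beta$ at $y=0$, and hence also at $y=1$.
\end{proof}

Together with Lemma \ref{degree}, and summing over $d$, this gives
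\begin{equation}
\label{mainint}
\int(\main)_x=\bE .
\end{equation}

\section{Virtual Contributions}
\label{virtual}

\subsection{Multiplicative Cycles}

Chow classes which agree on the members of a cover need not be equal. We
therefore use factorization only on actual cycles, and we keep track of the
rational equivalences between them.

Let $\MM=(\MM_\nu)$ be a system of cylinders with factorization maps $\mu$.
A system of cycles $\xi=(\xi_\nu)$ is {\em multiplicative} if $\xi_0=1$ and
$\mu^*\xi_{\nu'+\nu''}=\xi_{\nu'}\times\xi_{\nu''}$. We allow coefficients
involving the monomials $Q^\beta$, $\beta\in\Pi$, and formal variables
$u_i$. For example, $\main$ is multiplicative. Smooth pullback, proper
pushforward and specialization to a normal cone commute with products and
with \'etale base change. So they preserve multiplicativity whenever the
morphisms involved respect $\mu$.

A {\em family} is a cycle on $\MM\times\proj^1$ all of whose components
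dominate $\proj^1$, where $T$ acts trivially on $\proj^1$. Products of
families are taken over $\proj^1$. The fibers at $0$ and $\infty$ of a
multiplicative family are multiplicative, and they have the same
equivariant Chow class. We say that they differ by a {\em move}.

For $\nu\neq0$, the fixed locus of $T$ in $\BB^{r,K}_\nu$ has dimension
bounded independently of $K$, and so does its preimage in the levels of a
cylinder. The usual dimension of a given cycle grows with $K$. At a high
level we may therefore remove this preimage, and the quotient by $T$ is
then Deligne-Mumford. Consequently, after raising the level, every
equivariant Chow class is represented by an invariant cycle, and two
invariant cycles with the same class are the fibers of a family.

The {\em diagonal} of $\MM_\nu$, for $\nu\neq0$, is the locus where $P$ has
only one root. The {\em diagonal part} of a cycle is the sum of its
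components contained in the diagonal.

\begin{lm}
\label{free}
There is exactly one multiplicative cycle with prescribed diagonal parts.
The same holds for families.
\end{lm}

\begin{proof}
Use induction on $|\nu|$. The maps $\mu$ with $\nu',\nu''\neq0$ form an
\'etale cover of the complement of the diagonal. The overlaps are given by
decompositions into four parts, so by induction the cycles
$\xi_{\nu'}\times\xi_{\nu''}$ agree on them. They descend to a cycle off
the diagonal. Then $\xi_\nu$ must be the closure of this cycle plus the
prescribed diagonal part.
\end{proof}

\begin{lm}
\label{zero}
Let $\EE\rarr\MM$ be an equivariant vector bundle compatible with $\mu$, or
the bundle $G^0\rarr G$. Let $\MM'\subset\MM$ be open and compatible with
$\mu$. Let $\xi$ be a multiplicative cycle on $\EE$ which is pulled back
from the base over $\MM'$. Then a sequence of moves takes $\xi$ to the
pullback of a multiplicative cycle on $\MM$. The moves are constant over
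$\MM'$, and the $h$th is constant for $|\nu|<h$.
\end{lm}

\begin{proof}
Suppose $\xi_\nu$ is a pullback for $|\nu|<h$. For $|\nu|=h$, the only
components which can fail to be pullbacks lie over the closed subset of the
diagonal outside $\MM'$. By homotopy invariance, their sum is joined to a
pullback by a family over that closed subset.

Use Lemma \ref{free} to define a multiplicative family as follows. Its
diagonal parts are those of $\xi$ for $|\nu|<h$. For $|\nu|=h$ we replace
the offending components by the family just found. For $|\nu|>h$ we take
constant cycles, chosen successively so that the fiber at $0$ is $\xi$. By
uniqueness in Lemma \ref{free}, this family is constant over $\MM'$. Its
fiber at $\infty$ is a pullback for $|\nu|\leq h$.
\end{proof}

\subsection{Germs with One Base Point}

Let $k=H\cdot\gamma$ for a nonzero $\gamma\in\Lambda$. Let $Z^{(k)}$ be the
space of germs $s=(t-t_0)^ks'$ with $s'$ of defect zero. It is the
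toothless part of $G$ for one mark of class $\gamma$. It maps properly and
injectively to $Z^{\leq k}$, and we identify its cycles with their images.
The maps $\mu$ split its points into a point of $Z^{(k)}$ and a point of
$Z^\circ$.

Let $\JJ$ be the product of $\A^1$ with the arc space of $X$. Its levels
are the products of $\A^1$ with the jet spaces. These are iterated affine
bundles over $X$, with fixed locus $X$, so the remarks above about
invariant cycles apply to them. Recording $t_0$ and the arc of $s'$ at
$t_0$ gives an equivariant map $\rho:Z^{(k)}\rarr\JJ$. Every infinitesimal
deformation of a jet extends to a deformation of the germ $s'$. So $\rho$
is smooth to each level of $\JJ$, and cycles can be pulled back along it.

\begin{lm}
\label{onepoint}
Let $F$ be a $T$-scheme of finite type over $X$. Taking the diagonal part
of $\rho^*W$ is a bijection from the irreducible cycles $W$ on
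$\JJ\times_XF$ to the irreducible diagonal cycles on the spaces
$Z_\nu^{(k)}\times_XF$. Suppose that $\chi=(\chi_\nu)$ is a system of
cycles of fixed codimension on the latter spaces, with
$\mu^*\chi=\chi\times[Z^\circ]$. Then $\chi=\rho^*W$, where $W$ is the
finite cycle corresponding to the diagonal part of $\chi$.
\end{lm}

\begin{proof}
Let $W$ be irreducible, and let $d'$ and $e'$ be the orders of $s_0$ and
$\delta$ along its general arc. These are finite, because $W$ is defined at
a finite level. Every component of $\rho^*W$ dominates $W$. So a component
is diagonal exactly when $\nu=(k+d',bk+e')$. For this $\nu$, the map $\rho$
identifies the diagonal with the locus of arcs having orders $d'$ and $e'$.
This gives the bijection.

The codimension of that locus tends to infinity with $d'+e'$. So the
diagonal part of $\chi$ corresponds to a finite cycle $W$. The systems
$\chi$ and $\rho^*W$ have the same diagonal part and obey the same rule for
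$\mu^*$. They agree by induction on $|\nu|$.
\end{proof}

Call a multiplicative cycle or family $\xi=\sum Q^\beta u^m\xi_{\beta,m}$
on $Z$ {\em admissible} if it agrees with $\main$ on $Z^\circ$, and if each
$\xi_{\beta,m}$ has the following properties.

(a) Its dimension is $r(\beta)$, relative to $\proj^1$ in the case of a
family.

(b) It is supported in the image of the unmarked part of $G$ of class
$\beta$.

(c) Its points have defect at least $\sum m_ik_i$.

\noindent
These properties are preserved by products, closure and specialization. So
they can be checked on diagonal parts.

Let $\xi$ be admissible. Its diagonal components of generic defect $0$ are
those of $\main$. Consider a diagonal component of $\xi_{\beta,m}$ of
generic defect $k>0$, and let $\beta'$ be the class of its general germ
$s'$. By (b), $\gamma=\beta-\beta'$ is the class of a tooth of degree $k$
attached at $s'(t_0)$. So the corresponding cycle on $\JJ$ lies over
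$X_\gamma$. By (a) and (\ref{dimension}), its codimension is
$1-\kappa(\gamma)$. The components of generic defect $k$ are thus recorded
by
$$
a_k(\xi)=\sum Q^\gamma u^ma_{\gamma,m},\qquad
H\cdot\gamma=k,\quad \sum m_ik_i\leq k,
$$
where $a_{\gamma,m}$ is a finite cycle of codimension $1-\kappa(\gamma)$ on
$\JJ$, lying over $X_\gamma$. Conversely, any such data define an
admissible cycle. The same applies to families. By homotopy invariance, the
equivariant Chow group to which a cycle $a_{\gamma,m}$ belongs is exactly
$\Theta_\gamma$.

\begin{lm}
\label{compare}
Let $\xi$ and $\xi'$ be admissible families with $a_j(\xi)=a_j(\xi')$ for
$j<k$. Then their fibers at any point of $\proj^1$ have the same $a_j$ for
$j<k$. The $a_k$ of these fibers differ by the fiber of
$a_k(\xi)-a_k(\xi')$.
\end{lm}

\begin{proof}
Induction on $|\nu|$ shows that $\xi=\xi'$ on $Z^{\leq k-1}$. Since defects
add, on $Z^{\leq k}$ we have
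$$
\mu^*(\xi-\xi')=(\xi-\xi')\times\main|_{Z^\circ}
+\main|_{Z^\circ}\times(\xi-\xi').
$$
A second induction shows that $\xi-\xi'$ is supported there on $Z^{(k)}$.
Divide by the locally constant factor $Q^{\beta'}$ and apply Lemma
\ref{onepoint} with $F=X\times\proj^1$. We find that the difference is
$Q^{\beta'}\rho^*(a_k(\xi)-a_k(\xi'))$. Smooth pullback commutes with
taking fibers, and the lemma follows.
\end{proof}

\subsection{A Multiplicative Virtual Cycle}

We now choose the colors. By resolution of singularities, each
$\Theta_\gamma$ has a basis of classes $z^l[V]$, where $V$ is a smooth
projective variety with a map to $X_\gamma$. Let $\II$ index the union of
these bases, and write $\theta_i=z^{l_i}[V_i]\in\Theta_{\gamma_i}$.

\begin{pr}
\label{vircycle}
There is an admissible cycle $\xi$ on $Z$ such that

{\rm(i)} for all $x\in U$, we have
$\int\xi_x=\bI\bigl(\sum_iu_iQ^{\gamma_i}\theta_i\bigr)$, and

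{\rm(ii)} the coefficient of $u_i$ in $a_{k_i}(\xi)$ has class
$Q^{\gamma_i}\theta_i$.
\end{pr}

\begin{proof}
The part of $G^+$ where $\lambda\neq0$ is $G^1\times\C^*$. Specializing its
fundamental cycle to $\lambda=0$ gives a multiplicative cycle on $G^0$.
Over the toothless locus this is the fundamental cycle. By Lemma
\ref{zero}, it can be moved to the pullback of a multiplicative cycle
$\alpha$ on $G$, which is the fundamental cycle on the toothless locus. The
dimension of $\alpha$ is (\ref{dimension}).

The graph space of $\proj^N$ is smooth, and its dimension is
$\dim G^1+\dim\BB^N_x$. So $[G^1]_x$ is its fundamental class. The
specialization of this class is the normal cone of the graph space of $X$,
embedded in the bundle $H^0(C,f^*N_X(-\infty))$. Hence $\alpha_x$ is the
intersection of that cone with the zero section. This is the virtual class
of the graph space of $X$, by the functoriality of virtual classes
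\cite{bf}, \cite{mn} applied to the sequence
$0\rarr T_X\rarr T_{\proj^N}|_X\rarr N_X\rarr0$.

Next we insert the classes $\theta_i$. Let $G'\rarr G$ be the smooth proper
morphism which chooses a point of $V_i$ for each mark of color $i$. Let
$G''\subset G'$ be the locus where each mark and its chosen point have the
same image in $X$. Pull $\alpha$ back to $G'$ and specialize it to the
normal cone of $G''$. This gives a multiplicative cycle in the bundle
$\bigoplus T_X$ over $G''$, where the sum is over the marks. Regard it as a
cycle in the larger bundle $\EE=\bigoplus(T_X\oplus\C_z^{l_i})$. By Lemma
\ref{zero}, it can be moved to the pullback of a multiplicative cycle
$\alpha''$ on $G''$, without changing the unmarked part.

Let $\xi$ be the pushforward of $Q^\beta u^m\alpha''$ to $Z$. The global
class of $\alpha''$ is the virtual class with $\theta_i$ inserted at each
mark of color $i$. So (i) follows from (\ref{graph}).

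Each mark has changed the dimension by
$\dim V_i-n-l_i=\kappa(\gamma_i)-1$, which gives (a). A mark of color $i$
maps to $X_{\gamma_i}$, so it can be replaced by a tooth of class
$\gamma_i$ without changing the point of $Z$. This gives (b). Property (c)
and the equality with $\main$ on $Z^\circ$ are clear.

For (ii), look at the locus $Z^{(k_i)}\times_XV_i$ in $G''$, where there
are no teeth and one mark, of color $i$. Let $F$ be the bundle
$T_X\oplus\C_z^{l_i}$ on $V_i$. Before the moves, our cycle over this locus
is $\rho^*$ of the subbundle $T_X$ in $\JJ\times_XF$, whose class is
$z^{l_i}$. The unmarked part is never moved. So Lemma \ref{onepoint}, for
$F\times\proj^1$, applies to the restriction of each family that we use.
Each move therefore changes the cycle on $\JJ\times_XF$ by a rational
equivalence. Only finitely many moves change it at all, since its
codimension is fixed. Its class remains $z^{l_i}$, and pushing forward from
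$V_i$ gives (ii).
\end{proof}

\subsection{The Correction}

We can now compare the two series.

\begin{tm}
\label{formula}
For every smooth projective variety $X$ there is a correction $\tau$ such
that
$$
\bE=\bI(\tau).
$$
\end{tm}

\begin{proof}
For each $\gamma$, fix a linear map $\phi\mapsto\tilde\phi$ which assigns
to a class in $\Theta_\gamma$ an invariant cycle on $\JJ$, over $X_\gamma$,
representing it. Start from the cycle $\xi$ of Proposition \ref{vircycle}.
We first make admissible moves so that every $a_{\gamma,m}$ has the form
$\tilde\phi_{\gamma,m}$.

Suppose this has been done for $H\cdot\gamma<k$. For $H\cdot\gamma=k$, let
$\phi_{\gamma,m}$ be the class of $a_{\gamma,m}$. Choose a family on $\JJ$,
over $X_\gamma$, with fiber $a_{\gamma,m}$ at $0$ and
$\tilde\phi_{\gamma,m}$ at $\infty$. Define an admissible family by taking
$a_j=a_j(\xi)$ for $j<k$, and these families for $a_k$. By Lemma
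\ref{compare}, we can choose constant $a_j$ for $j>k$, one after another,
so that the fiber at $0$ is $\xi$. By the same lemma, the fiber at $\infty$
has the required form for $H\cdot\gamma\leq k$. We replace $\xi$ by it.

This move preserves property (i), since it preserves Chow classes. It
clearly preserves (ii) for $k_i\leq k$. Suppose $k_i>k$. By (c) and Lemma
\ref{onepoint}, the coefficient of $u_i$ in the family is determined on
$Z^{\leq k_i}$ by pulling back the coefficient of $u_i$ in $a_{k_i}$. The
latter is constant, so (ii) is preserved in this case too. Finally, the
move is constant on $Z_\nu$ when $d<k$. So the sequence of moves has a
limit, which we again call $\xi$.

Put $\phi_\gamma(u)=\sum_mu^m\phi_{\gamma,m}$. By (c) and (ii),
$$
\phi_\gamma(u)=\sum_{\gamma_i=\gamma}u_i\theta_i+\phi'_\gamma(u),
$$
where $\phi'_\gamma$ has bounded degree and involves only variables $u_i$
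with $k_i<H\cdot\gamma$. The $\theta_i$ in the sum are a basis of
$\Theta_\gamma$. So we can solve the equations $\phi_\gamma(u)=0$ by
induction on $H\cdot\gamma$. The solution has $u_i\in\Q$, and only finitely
many $u_i$ of each weight are nonzero.

Substitute these values in $\xi$. This is a finite operation on each
$Z_\nu$. Since $\phi\mapsto\tilde\phi$ is linear, all the $a_k$ become
zero. The result is a multiplicative cycle with the same diagonal parts as
$\main$, and by Lemma \ref{free} it is equal to $\main$. Set
$\tau=\sum u_iQ^{\gamma_i}\theta_i$. Property (i) and (\ref{mainint}) give
$\bI(\tau)=\bE$.
\end{proof}

\section{Enumerative Results}
\label{results}

\subsection{Small Corrections}

The group $\Theta_\gamma$ vanishes if $\dim X_\gamma\leq n-2+\kappa(\gamma)$.
This bound is the virtual dimension of $\M_{0,1}(X,\gamma)$, and it is
automatic when $\kappa(\gamma)\geq2$. Theorem \ref{formula} therefore gives
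the following criterion.

\begin{cor}
\label{criterion}
Suppose $\dim X_\gamma\leq n-2+\kappa(\gamma)$, or $X_\gamma$ is empty, for
every nonzero $\gamma\in\Lambda$ with $\beta-\gamma\in\Lambda$. Then
$I_\beta=E_\beta$.
\end{cor}

Suppose now that $\kappa\geq0$ on all rational curves, as happens when
$-K_X$ is nef. A nonconstant stable map through a very general point has a
free component, and so has $\kappa\geq2$. Thus $\Theta_\gamma=0$ for
$\kappa(\gamma)\geq1$. For $\kappa(\gamma)=0$, the group $\Theta_\gamma$ is
spanned by the prime divisors contained in $X_\gamma$. We call these
divisors {\em crepant}. When there are none, Corollary \ref{criterion}
recovers the equality of \cite{wu}. In general we get the following.

\begin{cor}
\label{abformula}
Suppose $\kappa\geq0$ on all rational curves of $X$. Then there are series
$f_D=1+\cdots$, one for each crepant divisor $D$, involving only monomials
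$Q^\gamma$ with $\kappa(\gamma)=0$, such that
$$
\sum_\beta I_\beta Q^\beta=\sum_\beta E_\beta Q^\beta\prod_Df_D^{\,D\cdot\beta}.
$$
\end{cor}

\begin{proof}
The correction $\tau$ is a combination of crepant divisors, with finitely
many in each degree. By the divisor axiom, $\bI(\tau)$ is obtained from
$\bI(0)$ by the substitution $Q^\beta\mapsto Q^\beta e^{\tau\cdot\beta}$.
The inverse substitution has the same form.
\end{proof}

This is the shape of the formulas in \cite{ab} and \cite{gr}, whose
binomial coefficients come from $f_D=1+Q^\gamma$.

As an example, take $X=\proj(\oh\oplus\oh(-m))$ over $\proj^{m-1}$, with
$m\geq2$. The only crepant divisor is the negative section $D$. Let
$\gamma$ be a line in $D$ and let $F$ be a fiber. We have $E_F=1$. For
$j>0$ we have $E_{F+j\gamma}=0$, because this class is negative on $D$.
Hence $f_D=\sum_jI_{F+j\gamma}Q^{j\gamma}$, and every $E_\beta$ is
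determined by the Gromov-Witten invariants. For odd $m$, Wu \cite{wu} finds
$I_{F+\gamma}=-(m-1)!$. Since $E_{mF}=1/(m!)^2$, the corollary gives
$$
I_{mF+\gamma}-E_{mF+\gamma}=-\frac{m\,(m-1)!}{(m!)^2}=-\frac1{m!}.
$$
This agrees with the boundary contribution computed in \cite{wu}.

\subsection{Recursions}

The equations of quantum cohomology hold for all values of $\tau$. They
therefore pass to the actual counts even when $\tau$ is not known.

\begin{cor}
Let $D$ be a divisor on a smooth projective variety $X$. There are
polynomials $p_\gamma$, $\gamma\in\Lambda$, not all zero and of degree at
most $h=\dim H^{\rm even}(X,\Q)$, such that
$$
\sum_\gamma p_\gamma\bigl(D\cdot(\beta-\gamma)\bigr)E_{\beta-\gamma}=0
\qquad\text{for all }\beta,
$$
and such that $p_\gamma=0$ whenever $\kappa(\gamma)$ exceeds a fixed bound.
\end{cor}

\begin{proof}
Regard (\ref{iseries}) as a function of the coordinates
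$\tau^1,\ldots,\tau^h$ of an even class, and put
$\bI_j=z\,\partial\bI/\partial\tau^j$. The quantum differential equation
\cite{gi} writes $z\,\partial\bI_j/\partial\tau^i$ as a combination of the
$\bI_l$, with the structure constants of quantum cohomology as
coefficients. By the string equation, $\bI$ is the $\bI_j$ belonging to the
unit class. By the divisor axiom, the operator
$\partial_D:Q^\beta\mapsto(D\cdot\beta)Q^\beta$ acts on these series as the
derivative in the direction $D$.

Now substitute the correction of Theorem \ref{formula}. By the chain rule,
each $(z\partial_D)^l\bE$ is a combination of the $h$ series $\bI_j(\tau)$.
The coefficients lie in the domain $\Q[z][[\Lambda]]$, and they are
homogeneous when $Q^\gamma$ is given degree $\kappa(\gamma)$. Taking minors
gives a nonzero homogeneous relation among these derivatives for
$0\leq l\leq h$. A homogeneous element of degree $q$ involves only
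$Q^\gamma$ with $\kappa(\gamma)\leq q$. Set $z=1$ and compare coefficients.
\end{proof}

\subsection{Curves of Higher Genus}

Let $W$ be a smooth projective variety of dimension $q\geq2$, and let
$x_1,\ldots,x_k$ be very general points of $W$. Let $\alpha$ be a nonzero
curve class with
\begin{equation}
\label{finite}
-K_W\cdot\alpha=2+(q-2)h,\qquad h=g+k-1 .
\end{equation}
Consider a smooth connected curve $C$ of genus $g$, a map $f:C\rarr W$ of
class $\alpha$, points $p_i$ with $f(p_i)=x_i$, and a base point free
pencil containing $\sum p_i$. Let $E(\alpha,g,k)$ be the number of
isomorphism classes of such data. Equation (\ref{finite}) says that the
problem has expected dimension zero. We write $\varphi:C\rarr\proj^1$ for
the map given by the pencil, with $\varphi^{-1}(\infty)=\sum p_i$.

\begin{lm}
\label{pencil}
The number $E(\alpha,g,k)$ is finite. For each solution, $(\varphi,f)$ is
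an embedding and $\varphi$ has $2h$ distinct branch points. For $k=g+1$ the
pencil can be omitted from the data, so $E(\alpha,g,g+1)$ is the number of
maps of class $\alpha$ from smooth pointed curves of genus $g$ with
$f(p_i)=x_i$.
\end{lm}

\begin{proof}
Let $\NN$ be the normal sheaf of $(\varphi,f)$. The $x_i$ are very general,
so $H^0(\NN)$ surjects onto the restriction of $\NN$ to
$\varphi^{-1}(\infty)$. Thus $\varphi_*\NN$ is generically generated by
global sections, and $H^1(\varphi_*\NN\otimes\oh(-1))=0$. It follows that
the deformations of $(\varphi,f)$ are unobstructed, of dimension
$\chi(\NN)=2+qk$. Two of these parameters come from affine changes of the
coordinate on $\proj^1$. So there are finitely many solutions, and each is
a general member of its family.

The vanishing also shows that $H^0(\NN)$ surjects onto the restriction of
$\NN$ to every scheme-theoretic fiber of $\varphi$. Each of the following,
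if it persisted in the family, would put a nontrivial linear condition on
such a restriction. If two ramification points lie in one fiber, the
variation of $\varphi$ has the same value at both. At a ramification point
of index at least three, its derivative vanishes. If two points have the
same image, the two normal vectors come from one tangent vector. If the
differential vanishes at a simple ramification point, the derivative of the
variation is proportional to the second derivative of $(\varphi,f)$. So
none of these occurs.

Finally, let $k=g+1$, and take a family of pointed maps which dominates
$W^{g+1}$. On a general member of its component, the points $p_i$ are
general in $C$. So $\sum p_i$ moves in a unique pencil, which has no base
points. By the first paragraph the component has dimension $qk$. Hence all
its members through the $x_i$ are general.
\end{proof}

For $1\leq j\leq k$, the Hilbert scheme of $j$ points of $W$ is smooth
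along the open set of subschemes with at least $j-1$ points in their
support. Let $X_j$ be a projective resolution of ${\rm Sym}^jW$ which
contains this open set as the complement of a divisor. Let $\Delta$ be the
closure of the locus of nonreduced subschemes in the open set. A divisor
$D$ on $W$ gives a divisor $D^{(j)}$ on $X_j$, pulled back from the divisor
of cycles meeting $D$. Let $\Lambda_j$ be the set of classes $\beta$ on
$X_j$ such that
$$
D^{(j)}\cdot\beta=D\cdot\alpha\quad\text{for all }D,\qquad
\Delta\cdot\beta=2h,
$$
and such that $\beta$ has degree zero on each component of the complement
of the open set. These conditions fix the degree of $\beta$ on an ample
divisor, so only finitely many such classes are effective.

\begin{tm}
Let $\tau_j$ be a correction for $X_j$ as in Theorem \ref{formula}. Let
$I_j$ be the sum, over $\beta\in\Lambda_j$, of the coefficients of
$Q^\beta z^{-2}$ in $\bI(\tau_j)$. Then
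$$
E(\alpha,g,k)=\sum_{j=1}^k(-1)^{k-j}\binom kj I_j .
$$
\end{tm}

\begin{proof}
On the open set, $K_{X_j}=K_W^{(j)}+\frac{q-2}2\Delta$. So (\ref{finite})
gives $\kappa(\beta)=2$ for $\beta\in\Lambda_j$. By Theorem \ref{formula}
and Lemma \ref{degree}, $I_j$ is the number of pointed rational curves
through $\{x_1,\ldots,x_j\}$ with class in $\Lambda_j$.

Such a curve lies in the open set. It is a general member of a family of
free curves, so it meets $\Delta$ transversally. As in \cite{gr}, the
universal subscheme then gives a smooth curve in $\proj^1\times W$, of
degree $j$ over $\proj^1$ and with $2h$ branch points. Each connected
component which is not a constant section defines a free curve in some
$X_l$, and so contributes at least $2$ to $\kappa(\beta)$. There is
therefore exactly one such component. If its degree is $l$, its genus is
$h+1-l$.

Conversely, take $l$ of the points and a solution counted by
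$E(\alpha,h+1-l,l)$ for them. The remaining points are general, so they do
not lie on its image. By Lemma \ref{pencil}, adding the constant sections
through them gives a curve counted by $I_j$. Thus
$$
I_j=\sum_{l=1}^j\binom jl E(\alpha,h+1-l,l),
$$
and binomial inversion gives the theorem.
\end{proof}

The condition of passing simply through further points, or of meeting
disjoint smooth subvarieties, is imposed by blowing them up in $W$ and
adjusting $\alpha$. For instance, let $W$ be the plane blown up at $3d-2$
very general points, let $\alpha$ be the class of a curve of degree $d$
through them, and take $k=2$. Then $E(\alpha,g,2)$ is the number $E^1(d,g)$
of hyperelliptic curves with one prescribed conjugate pair computed in
\cite{gr}. The general fiber is essential to our method, which says nothing
about curves that are confined to a proper subvariety.

\end{document}
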